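\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\acc}{acc}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
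\newtheorem*{remark}{Remark}
\newtheorem{openProblem}{Open Problem}

\title{Quadratic or Superpolynomial: A Dichotomy for Two-way\\ Quantum Finite Automata and the Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Remscrim showed that a two-way finite automaton with quantum and classical states (2QCFA) can recognize the word problem of any finitely generated virtually abelian group with a single qubit. The expected time is $O(n^3)$ with transcendental amplitudes, and a polynomial of unspecified degree with algebraic amplitudes.

We achieve expected time $O(n^2)$ with a single qubit and rational amplitudes, and we prove that neither the time nor the class of groups can be improved, whatever the size of the register and the amplitudes. For every infinite group, bounded error requires expected time $\Omega(n^2)$. For every group that contains the Heisenberg group, it requires expected time $2^{\Omega(n)}$. Together with a known growth bound, this shows that a word problem is recognizable by a 2QCFA in expected polynomial time exactly when the group is virtually abelian, which answers a question of Remscrim.

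As corollaries, the 2QCFA time complexity of $\{a^mb^m:m\in\N\}$ is $\Theta(n^2)$, and that of the word problem of an infinite linear group over the algebraic numbers is either $\Theta(n^2)$ or $2^{\Theta(n)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Unconditional quantum speedups are rare, and some of the cleanest occur when memory is scarce. The 2QCFA of Ambainis and Watrous \cite{AW} has a classical head, a finite classical control, and a quantum register of fixed size. With one qubit it recognizes $L_{eq}=\{a^mb^m:m\in\N\}$ with bounded error in expected time $O(n^4)$. A two-way probabilistic automaton needs exponential time for this language \cite{GW}, and recognizes only regular languages in polynomial time \cite{DS}. No such description of the polynomial-time languages of 2QCFA is known.

Word problems of groups are a natural family on which to look for one. Remscrim \cite{Rem20} proved that the word problem $W_G$ of every finitely generated virtually abelian group $G$ has a polynomial-time single-qubit 2QCFA. In \cite{Rem21} he bounded the time of a 2QCFA from below by a small, machine-dependent power of the number of prefixes that it must distinguish. It follows that a polynomial-time word problem belongs to a virtually nilpotent group. This counting bound is also the source of the lower bounds in Say's recent hierarchy theorems \cite{Say25,Say26}.

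Counting leaves two questions unanswered. It gives nothing superpolynomial for groups of polynomial growth, and so it cannot decide whether the Heisenberg group, or any other virtually nilpotent group that is not virtually abelian, has a polynomial-time word problem. This is Open Problem~1 of \cite{Rem20}. It also does not identify the best exponent for a virtually abelian group, or even for $L_{eq}$. We answer both questions, by analyzing what a 2QCFA can learn from a long block of identical symbols.

\subsection{Statement of the Main Results}

All groups in this paper are finitely generated. We use the notation of \cite{Rem20} for upper bounds.

\begin{definition}
A language $L$ lies in $\mathsf{coR2QCFA}(T,\epsilon,d,\mathbb{A})$ if some 2QCFA with $d$ quantum basis states and amplitudes in $\mathbb{A}$ halts in expected time $O(T(n))$, accepts members of $L$ with certainty, and rejects nonmembers with probability at least $1-\epsilon$.
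\end{definition}

Let $\widetilde{\C}=\overline{\Q}\cup\{e^{\pi ir}:r\in\overline{\Q}\cap\mathbb{R}\}$. The first main theorem of \cite{Rem20} places $W_G$, for virtually abelian $G$, in $\mathsf{coR2QCFA}(n^3,\epsilon,2,\widetilde{\C})$ and in $\mathsf{coR2QCFA}(n^C,\epsilon,2,\overline{\Q})$, where the constant $C$ comes from Baker's theorem. We improve both bounds with one machine.

\begin{theorem}\label{thm:upper}
If $G$ is virtually abelian and $\epsilon>0$, then $W_G\in\mathsf{coR2QCFA}(n^2,\epsilon,2,\Q)$.
\end{theorem}

Our lower bounds allow two-sided error $\epsilon<1/2$, a register of any constant size, and arbitrary quantum operations with complex amplitudes. Write $T_M(w)$ for the expected running time of $M$ on $w$, and $T_M(n)$ for its maximum over $|w|\le n$.

\begin{theorem}\label{thm:quadratic}
If $G$ is infinite and a 2QCFA $M$ recognizes $W_G$ with bounded error, then $T_M(n)=\Omega(n^2)$.
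\end{theorem}

\begin{corollary}\label{cor:eq}
For every $\epsilon>0$, $L_{eq}\in\mathsf{coR2QCFA}(n^2,\epsilon,2,\Q)$. Every bounded-error 2QCFA for $L_{eq}$ has expected running time $\Omega(n^2)$.
\end{corollary}

We next go beyond virtually abelian groups. The discrete Heisenberg group has growth rate only $n^4$, but its word problem needs exponential time, just as that of a free group of rank two does.

\begin{theorem}\label{thm:heis}
Suppose $G$ has a subgroup isomorphic to the discrete Heisenberg group. This holds, in particular, if $G$ is virtually nilpotent and not virtually abelian. If a 2QCFA $M$ recognizes $W_G$ with bounded error, then $T_M(n)=2^{\Omega(n)}$.
\end{theorem}

With the growth bound of \cite{Rem21}, we obtain a complete classification of the polynomial-time word problems.

\begin{theorem}\label{thm:class}
The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is virtually abelian.
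\item $W_G\in\mathsf{coR2QCFA}(n^2,\epsilon,2,\Q)$ for every $\epsilon>0$.
\item Some 2QCFA recognizes $W_G$ with bounded error in expected polynomial time.
\end{enumerate}
\end{theorem}

For many groups, the exponential-time construction of Yakary{\i}lmaz and Say \cite{YS} now turns out to be optimal.

\begin{corollary}\label{cor:linear}
Let $G$ be an infinite subgroup of $\GL(d,\overline{\Q})$; every infinite virtually nilpotent group is of this kind. The optimal expected time of a bounded-error 2QCFA for $W_G$ is $\Theta(n^2)$ if $G$ is virtually abelian, and $2^{\Theta(n)}$ otherwise.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:heis} comes from a general statement about words made of blocks of polynomially related lengths (Proposition~\ref{prop:poly}). That statement also shows that $\{a^mb^{m^2}:m\in\N\}$ requires expected time $2^{\Omega(\sqrt n)}$.
\end{remark}

\subsection{Outline of the Paper}

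In Section~\ref{sec:blocks} we show that, up to exponentially small error, a block $\sigma^k$ gives a 2QCFA only two things: finitely many phases $e^{ik\theta}$, and finitely many classical coins with biases of the form $C/(k+r)$. Moreover, observing one of these coins come up heads costs about $k^2$ steps. This is the reason for the quadratic lower bound.

In Section~\ref{sec:stable} we show that a fixed quantum system cannot detect a relative change of $o(1)$ in the biases of its coins, however long it runs. For Markov chains this principle underlies the lower bounds of \cite{GW,DS}. Its uniform quantum version is false: Aaronson and Drucker \cite{AD} detect an arbitrarily small change of bias with one qubit, using rotations that depend on the size of the change. We prove that it holds once the operations are fixed.

Section~\ref{sec:word} contains the algorithm and the lower bounds. For the Heisenberg group we use identities whose exponents are linearly independent polynomials. Their phases are equidistributed, and so carry no information about whether the identity holds. The coins cannot supply this information either, by Section~\ref{sec:stable}. Section~\ref{sec:discussion} discusses what remains open.

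\section{Preliminaries}\label{sec:prelim}

The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on the input length or on a block length. For operators and maps, $O(\cdot)$ refers to the operator norm.

\subsection{The 2QCFA}\label{sec:model}

The input $w$ is written between two end-markers. In the model of \cite{AW,Rem20}, the classical state and the scanned symbol select either a unitary or a measurement in the computational basis. The classical state and the head position are then updated according to the outcome. Theorem~\ref{thm:upper} uses only this model.

For lower bounds we allow arbitrary selective quantum operations, as in \cite{Rem21}, and we absorb the classical state into the register. This gives a finite-dimensional Hilbert space $H$ and, for each input symbol, finitely many operators $K_s\in\Lin(H)$ with moves $d_s\in\{-1,0,1\}$, such that $\sum_sK_s^*K_s=I$. In state $\rho$, outcome $s$ produces the unnormalized state $K_s\rho K_s^*$ and moves the head by $d_s$. We assume that the machine halts only on the right end-marker. This adds $O(n)$ steps, which affects none of our lower bounds.

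\subsection{Groups and the Word Problem}\label{sec:groups}

Fix a finite generating set of $G$ that is closed under inverses. The word problem $W_G$ is the set of words over it that represent $1_G$. The growth function $f_G(n)$ counts the elements represented by words of length at most $n$. If each letter of a new alphabet stands for a fixed nonempty word, a 2QCFA can simulate another step for step on the expanded input. So in lower bounds we may treat any fixed elements of $G$ as letters.

We use the following known results.

\begin{proposition}\label{prop:growth}
\begin{enumerate}[(i)]
\item \textup{\cite{Rem21}} If a 2QCFA $M$ recognizes $W_G$ with bounded error, then $T_M(2n)=\Omega(f_G(n)^a)$ for some $a>0$.
\item \textup{\cite{Gromov,DW}} If $G$ is not virtually nilpotent, then $\log f_G(n)/\log n\to\infty$.
\item \textup{\cite{Tits,Milnor,Wolf}} A linear group that is not virtually nilpotent has exponential growth.
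\end{enumerate}
\end{proposition}

Part (i) is Theorem~1 of \cite{Rem21}, applied to shortest words for the elements of the ball of radius $n$.

A virtually nilpotent group embeds in some $\GL(d,\Z)$ and has a torsion-free nilpotent subgroup of finite index \cite{Segal}. If that subgroup is not abelian, choose $b$ in its second center but not in its center, and choose $a$ in it that does not commute with $b$. Then $aba^{-1}b^{-1}$ has infinite order and commutes with $a$ and $b$. Hence $a$ and $b$ generate a copy of the Heisenberg group.

\subsection{Completely Positive Maps}\label{sec:cp}

Maps act on observables, so a channel is a unital completely positive (CP) map. We write $\Xi\le\Theta$ if $\Theta-\Xi$ is CP, and $\Fix(\Theta)$ for the space of fixed points of $\Theta$. All algebras are finite-dimensional $C^*$-algebras, that is, direct sums of matrix algebras. We need three standard facts.

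\begin{enumerate}[(C1)]
\item A CP map $\Theta$ of an algebra to itself with $\Theta(1)\le1$ is a contraction, so its eigenvalues $\omega$ of modulus one are semisimple. Let $\Pi_\omega$ be their spectral projections, and put $\widehat\Theta^{\,j}=\sum_\omega\omega^j\Pi_\omega$ for $j\in\Z$. Then $\Theta^j=\widehat\Theta^{\,j}+O(e^{-cj})$ for $j\ge0$. Each $\widehat\Theta^{\,j}$ is a limit of powers of $\Theta$, and hence a CP contraction.
\item Call the range of the Choi matrix of a CP map its \emph{support}. If $0\le\Xi\le\Theta$, then the support of $\Xi$ lies in that of $\Theta$. Conversely, if a bounded family of CP maps $\Xi$ have supports in that of $\Theta$, then $\Xi\le C\Theta$ for a single $C$.
\item (Choi and Effros \cite{CE}.) If $E$ is a unital CP idempotent on $\fA$, then $E=\iota\pi$ for unital CP maps $\pi:\fA\to\fB$ and $\iota:\fB\to\fA$, where $\fB$ is an algebra whose dimension is the rank of $E$.
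\end{enumerate}

\section{The Channel of a Long Block}\label{sec:blocks}

Fix an input symbol $\sigma$, with operators $K_s$ and moves $d_s$. On a tape filled with $\sigma$, the machine performs a homogeneous open quantum walk on $\Z$. Exit problems for such walks are studied in \cite{BBP,JL}. We borrow the decomposition of the state space from \cite{BN,CP}, the correction of the position to a martingale from \cite{AGS}, and the use of first-passage maps from the matrix-analytic method \cite{Neuts}. What we need in addition is an exponentially accurate description as a mixture of channels, with no irreducibility assumption.

A \emph{path} $\gamma=(s_1,\dots,s_t)$ has operator $K_\gamma=K_{s_t}\cdots K_{s_1}$. A prefix-free set of paths defines a CP contraction $X\mapsto\sum_\gamma K_\gamma^*XK_\gamma$. We name the following maps of this kind.
\begin{itemize}
\item $\Phi$ is given by all paths of length one.
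\item $J_+$ and $J_-$ are given by the paths from $0$ that end on first reaching $+1$ and $-1$, respectively.
\item For $0\le x\le N$, consider the paths from $x$ that end on first reaching $\{0,N\}$. Those ending at $0$ give $A_{N,x}$, and those ending at $N$ give $B_{N,x}$.
\end{itemize}
Cutting a path when it first reaches $\{0,N\}$ gives
\begin{equation}\label{eq:markov}
J_+^{N-x}=B_{N,x}+A_{N,x}J_+^N,\qquad J_-^x=A_{N,x}+B_{N,x}J_-^N.
\end{equation}

\begin{definition}
A \emph{visit} to a block lasts from the moment the head enters it until the head leaves it. The \emph{block channel} of $\sigma^{N-1}$, entered from the left, is the unital CP map $F_{N-1}:\Lin(H)\oplus\Lin(H)\oplus\C\to\Lin(H)$ given by
\[F_{N-1}(X,Y,y)=A_{N,1}X+B_{N,1}Y+yD_N,\qquad D_N=I-A_{N,1}I-B_{N,1}I.\]
The three terms describe turning back, crossing, and never leaving. Entry from the right is symmetric.
\end{definition}

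A \emph{torus} is a closed connected subgroup of a finite power of the unit circle; it may be trivial. The goal of this section is the following theorem.

\begin{theorem}\label{thm:block}
For every 2QCFA there are an integer $p\ge1$, a torus $\TT$, an element $\xi\in\TT$ with dense powers, and constants $c,\delta>0$ with the following property. For each input symbol and each side of entry, there are real numbers $r_1,\dots,r_\nu$, a constant $C_0>0$, and unital CP maps $F^{(0)}(z),\dots,F^{(\nu)}(z)$, depending polynomially on the coordinates of $z\in\TT$, such that for large $k$ the following hold.
\begin{enumerate}[(a)]
\item $F_{pk}=\widetilde F(k,\xi^k)+O(e^{-ck})$, where $\widetilde F(k,z)$ is the convex combination
\[\widetilde F(k,z)=F^{(0)}(z)+\sum_{\alpha=1}^\nu\frac{C_0}{pk+1+r_\alpha}\bigl(F^{(\alpha)}(z)-F^{(0)}(z)\bigr).\]
\item For every state $\rho$ and every $Z$ with $\|Z\|\le1$,
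\[\bigl|\Tr\bigl(\rho\,(F_{pk}-F^{(0)}(\xi^k))Z\bigr)\bigr|\le4\Pr[\text{a visit begun in state $\rho$ lasts at least $\delta k^2$ steps}]+O(e^{-ck}).\]
\end{enumerate}
\end{theorem}

\subsection{The Recurrent Subspace}

For an operator-valued function $u$, put $(\cP u)(x)=\sum_sK_s^*u(x+d_s)K_s$. We call $u$ \emph{harmonic} at $x$ if $(\cP u)(x)=u(x)$. By conditioning on the first step, $x\mapsto J_-^xX$ is harmonic for $x\ge1$, and $x\mapsto J_+^{-x}X$ is harmonic for $x\le-1$.

Let $\rho_\infty$ be a state of maximal rank with $\sum_sK_s\rho_\infty K_s^*=\rho_\infty$. Let $R$ be its range, $P$ the projection onto $R$, and $P^\perp=I-P$. Every invariant state is supported in $R$, and $K_sR\subseteq R$ for all $s$. So the walk restricts to $R$. If $\Theta$ is the map of a set of paths, then $P\Theta(X)P$ is the corresponding map of the restricted walk, applied to $PXP$.

\begin{lemma}\label{lem:transient}
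Consider a prefix-free set of paths, all of length at least $t$. If $\|Z_\gamma\|\le1$ and $PZ_\gamma P=0$ for each of them, then $\sum_\gamma K_\gamma^*Z_\gamma K_\gamma=O(e^{-ct})$.
\end{lemma}
\begin{proof}
Since $P^\perp K_\gamma=P^\perp K_\gamma P^\perp$, the map of any prefix-free set sends $P^\perp$ to an operator at most $P^\perp$. Hence $\Phi^t(P^\perp)$ decreases, and for the given set $\sum_\gamma K_\gamma^*P^\perp K_\gamma\le\Phi^t(P^\perp)$. The Ces\`aro means of the orbit of any state converge to an invariant state, which is supported in $R$. So $\Phi^t(P^\perp)\to0$, and by (C1) the convergence is exponential. Now write $Z_\gamma=P^\perp Z_\gamma+PZ_\gamma P^\perp$ and apply the Cauchy--Schwarz inequality to both terms.
\end{proof}

\emph{Until the end of Section~\ref{sec:exit}, all operators and maps are those of the walk restricted to $R$.} Let $\cF$ be the linear span of the functions $x\mapsto\omega^xY$, with $|\omega|=1$, that are harmonic on all of $\Z$. It contains $x\mapsto\widehat J_+^{-x}X$ and $x\mapsto\widehat J_-^{\,x}X$ for every $X$. Put $q_N(x)=B_{N,x}I$.

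\begin{lemma}\label{lem:flat}
\begin{enumerate}[(i)]
\item Every $f\in\cF$ satisfies $f(x+d_s)K_s=K_sf(x)$ and $K_s^*f(x+d_s)=f(x)K_s^*$. Consequently, $\cF$ is a $*$-algebra under pointwise operations, and $fu$ is harmonic wherever $u$ is.
\item For $f\in\cF$, we have $B_{N,x}f(N)=f(x)q_N(x)=q_N(x)f(x)$.
\item $B_{N,x}X=(\widehat J_+^{N-x}X)\,q_N(x)+O(e^{-c(N-x)}\|X\|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $\sum_s\omega^{d_s}K_s^*YK_s=Y$, and let $E_s=\omega^{d_s}YK_s-K_sY$. Expanding gives $\sum_sE_s^*E_s=\Phi(Y^*Y)-Y^*Y$. This has expectation zero in $\rho_\infty$, which is faithful on $R$, so every $E_s$ vanishes. This is the first identity. As $\cF$ is closed under adjoints, the second follows, and it gives $\cP(fu)=f\,\cP u$.

(ii) Move $f(N)$ through each $K_\gamma$, or through each $K_\gamma^*$, using (i).

(iii) Let $f(x)=\widehat J_+^{N-x}X$ and $X'=X-f(N)$. Then $J_+^jX'=O(e^{-cj}\|X\|)$. By \eqref{eq:markov}, $B_{N,x}X'=J_+^{N-x}X'-A_{N,x}J_+^NX'$, which is $O(e^{-c(N-x)}\|X\|)$. Apply (ii) to the remaining term $f(N)$.
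\end{proof}

\subsection{Exit Probabilities}\label{sec:exit}

Split $R$ into an orthogonal sum of minimal subspaces that are invariant under all $K_s$ and $K_s^*$. We call these the \emph{components}. Every map of a set of paths preserves the operators supported on a given component, so $q_N(x)$ is block diagonal. By Lemma~\ref{lem:flat}(i) and Schur's lemma, a constant element of $\cF$ supported on one component is a scalar there.

On a component, $J_\pm^jI$ decreases to a fixed point of $J_\pm$, which is therefore a scalar $\pi_\pm$. From $\pi_\pm I=J_\pm^j(\pi_\pm I)\to\pi_\pm^2I$ we get $\pi_\pm\in\{0,1\}$. If $\pi_\pm=1$, then $J_\pm I=I$. Call the component \emph{diffusive} if $\pi_+=\pi_-=1$. Let $P_d$ be the projection onto the sum of the diffusive components.

\begin{lemma}\label{lem:mart}
On a diffusive component the following hold.
\begin{enumerate}[(i)]
\item There is a Hermitian $W$ such that $\ell(x)=xI+W$ is harmonic on $\Z$.
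\item All eigenvalues of $J_\pm$ of modulus one are roots of unity.
\item There is $\delta>0$ such that, for large $N$, a walk started at $\lfloor N/2\rfloor$ in any state avoids $\{0,N\}$ for $\lceil\delta N^2\rceil$ steps with probability at least $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The eigenvalue $1$ of $\Phi$ is semisimple and has only scalar eigenvectors. So $\sum_sd_sK_s^*K_s=vI+W-\Phi W$ for a real $v$ and a Hermitian $W$, and then $\cP\ell=\ell+vI$. Suppose $v>0$, and let $u(x)=e^{-\theta x}(I-\theta W)$ for a small $\theta>0$. Then $u$ is positive definite, and
\[(\cP u)(x)=e^{-\theta x}\bigl(I-\theta W-\theta vI+O(\theta^2)\bigr)\le u(x).\]
Iterating, $J_-^xu(0)\le u(x)\to0$ as $x\to\infty$, which contradicts $J_-I=I$. The case $v<0$ is symmetric, so $v=0$.

(ii) Suppose $J_-Y=\omega Y$ with $Y\ne0$ and $|\omega|=1$. Then $f(x)=\omega^xY$ lies in $\cF$. The function $f^*f$ is constant, so $Y$ is a nonzero multiple of a unitary. For each $j\ge1$, Lemma~\ref{lem:flat}(i) applied to $f^j$ gives $J_-(Y^j)=\omega^jY^jJ_-I=\omega^jY^j$. Thus all powers of $\omega$ are eigenvalues, and $\omega$ has finite order. The same argument applies to $J_+$.

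(iii) Let $u(x)=(\ell(x)-\lfloor N/2\rfloor I)^2\ge0$. Since $\ell$ is harmonic, $\cP u-u$ is an operator independent of $x$ and $N$. Also $u(0),u(N)\ge(N/3)^2I$ for large $N$. Stop the walk at time $t$ or on reaching $\{0,N\}$, whichever comes first. The expected final value of $u$ is at most $\|W\|^2+Ct$. So the walk reaches $\{0,N\}$ by time $t$ with probability $O((1+t)/N^2)$.
\end{proof}

\begin{lemma}\label{lem:exit}
There are an integer $p_0\ge1$, distinct reals $r_1,\dots,r_\nu$, and functions $u_0,\dots,u_\nu:\N\to\Lin(R)$ such that, for large $N\equiv1\pmod{p_0}$ and $0\le x\le N$,
\begin{equation}\label{eq:q}
q_N(x)=\sum_{\alpha=0}^\nu t_\alpha(N)u_\alpha(x)+O(e^{-c(N-x)}),\qquad t_0(N)=1,\quad t_\alpha(N)=\frac1{N+r_\alpha}\ \ (\alpha\ge1).
\end{equation}
Each $u_\alpha$ is harmonic for $x\ge1$, vanishes at $0$, and is $O(1+x)$. Each $u_\alpha(x)$ is positive semidefinite, block diagonal, and commutes with $f(x)$ for all $f\in\cF$. The function $u_0$ vanishes on the diffusive components, and the others vanish on the remaining components.
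\end{lemma}
\begin{proof}
We first work on one component. If $\pi_+=0$, then $q_N(x)\le J_+^{N-x}I=O(e^{-c(N-x)})$, and we take all $u_\alpha=0$.

If $\pi_+=1$, the first identity in \eqref{eq:markov} gives $q_N(x)+A_{N,x}I=I$. So the walk leaves the interval with probability one. If also $\pi_-=0$, the second identity gives $q_N(x)=I-J_-^xI+O(e^{-cN})$, and we take $u_0(x)=I-J_-^xI$.

Now let the component be diffusive. Optional stopping gives $\ell(x)=A_{N,x}\ell(0)+B_{N,x}\ell(N)$. Put $g(x)=\ell(x)-J_-^xW$. This function is harmonic for $x\ge1$, vanishes at $0$, and is $O(1+x)$. By the second identity in \eqref{eq:markov},
\[g(x)=B_{N,x}\,g(N)=Nq_N(x)+B_{N,x}(W-J_-^NW).\]
Let $p_0$ be a common multiple of the orders in Lemma~\ref{lem:mart}(ii), over all diffusive components. For $N\equiv1\pmod{p_0}$, Lemma~\ref{lem:flat}(iii) gives
\[g(x)=(NI+r(x))\,q_N(x)+O(e^{-c(N-x)}),\qquad r(x)=\widehat J_+^{1-x}(W-\widehat J_-^{\,1}W).\]
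The function $r\in\cF$ is Hermitian and periodic, so its values have finitely many eigenvalues $r_\alpha$ in all. The spectral projections $e_\alpha(x)$ of $r(x)$ are fixed polynomials in $r(x)$, so $e_\alpha\in\cF$. Inverting $NI+r(x)$ yields \eqref{eq:q} with $u_\alpha=e_\alpha g$, which is harmonic for $x\ge1$ by Lemma~\ref{lem:flat}(i). Moreover, $u_\alpha(x)=\lim_N(N+r_\alpha)e_\alpha(x)q_N(x)\ge0$, because $e_\alpha(x)$ commutes with $q_N(x)$.

Finally, sum over the components and merge terms with equal $r_\alpha$. Fix $x$ and $f\in\cF$. By Lemma~\ref{lem:flat}(ii), the rational function $\sum_\alpha t_\alpha(N)[u_\alpha(x),f(x)]$ of $N$ is exponentially small along a progression. It is therefore zero. The $t_\alpha$ are linearly independent, so each commutator vanishes.
\end{proof}

\subsection{Assembling the Block Channel}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
We return to the whole space $H$, and mark maps of the restricted walk with a subscript $R$. Let $\zeta$ be the vector that lists the eigenvalues of modulus one of $J_\pm$ and $J_{\pm,R}$, for all input symbols. The closure of the group generated by $\zeta$ has finitely many connected components. Choose $p$ divisible by their number, and by $p_0$ for every symbol and side. Then the powers of $\xi=\zeta^p$ are dense in a torus $\TT$. Write $z_\omega$ for the coordinate of $z\in\TT$ that belongs to $\omega$. Throughout, $N=pk+1$, so that $(\xi^k)_\omega=\omega^{N-1}$. Every $z\in\TT$ is a limit of $\xi^k$ along some sequence $k\to\infty$.

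\emph{Crossing.} For a function $u$, let $S_tu$ be the sum of $K_\gamma^*u(x_\gamma)K_\gamma$ over the paths of length $t$ from $1$ that avoid $0$, where $x_\gamma$ is the endpoint. Suppose $u$ has values in $\Lin(R)$, vanishes at $0$, is $O(1+x)$, and is harmonic for the restricted walk at all $x\ge1$. Then $S_{t+1}u-S_tu=S_t(\cP u-u)$, and $P(\cP u-u)P=0$ for $x\ge1$. By Lemma~\ref{lem:transient}, $S_tu$ converges exponentially fast to a limit $\Lambda u$.

Let $\Pi_\omega$ be the spectral projections of $J_{+,R}$ for $|\omega|=1$, and define
\[\Psi_\alpha(z)X=\sum_\omega z_\omega\,\Lambda\bigl(x\mapsto\omega^{1-x}\,\Pi_\omega(PXP)\,u_\alpha(x)\bigr).\]
Each of these functions of $x$ is an element of $\cF$ times $u_\alpha$, so $\Lambda$ applies. At $z=\xi^k$ they add up to $(\widehat J_{+,R}^{N-x}(PXP))\,u_\alpha(x)$. For each $x$ this is a CP function of $X$, since $u_\alpha(x)$ is positive and commutes with the first factor. Hence $\Psi_\alpha(\xi^k)$ is CP, and by density so is every $\Psi_\alpha(z)$.

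Take $t=\lfloor N/2\rfloor$. A path of length $t$ from $1$ cannot reach $N$, so $B_{N,1}X=S_t(x\mapsto B_{N,x}X)$. By Lemma~\ref{lem:transient}, we may compress $B_{N,x}X$ to $R$ at a cost of $O(e^{-cN}\|X\|)$. Only $x\le t+1$ occurs, so Lemmas~\ref{lem:flat}(iii) and~\ref{lem:exit} give
\begin{equation}\label{eq:B}
B_{N,1}=\sum_{\alpha=0}^\nu t_\alpha(N)\Psi_\alpha(\xi^k)+O(e^{-cN}).
\end{equation}
The last sentence of Lemma~\ref{lem:exit} gives $\Psi_0(z)P_d=0$. It also gives
\begin{equation}\label{eq:vanish}
\Psi_\alpha(z)X=0\quad\text{if $\alpha\ge1$ and $PXP$ is block diagonal and zero on the diffusive components.}
\end{equation}

\emph{Turning back.} Let $J(z)$ be obtained from $\widehat J_-^{\,N}$ by replacing each $\omega^{N-1}$ with $z_\omega$. By density it is a CP contraction. From \eqref{eq:markov} and \eqref{eq:B},
\begin{equation}\label{eq:A}
J_--A_{N,1}=\sum_{\alpha=0}^\nu t_\alpha(N)\Psi_\alpha(\xi^k)J(\xi^k)+O(e^{-cN}).
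\end{equation}
By definition, $A_{N,1}$ increases to $J_-$ as $N\to\infty$. Letting $\xi^k\to z$ gives $\Psi_0(z)J(z)=0$. Multiplying \eqref{eq:A} by $N$ then shows that $\sum_{\alpha\ge1}\Psi_\alpha(z)J(z)$ is a limit of maps $N(J_--A_{N,1})$. Each of these has support in that of $J_-$. By (C2), there is $C_0>0$ such that
\begin{equation}\label{eq:dom}
\Psi_\alpha(z)J(z)\le C_0J_-\qquad(\alpha\ge1,\ z\in\TT).
\end{equation}

\emph{Never leaving.} We have $J(z)I=\lim_jJ_-^jI$. Its compression to $R$ is block diagonal and equals the identity on the diffusive components. By \eqref{eq:vanish}, $\Psi_\alpha(z)(I-J(z)I)=0$ for $\alpha\ge1$. So \eqref{eq:B} and \eqref{eq:A} give $D_N=D(\xi^k)+O(e^{-cN})$, where $D(z)=I-J_-I-\Psi_0(z)I$. Being a limit of operators $D_N$, each $D(z)$ is positive semidefinite.

\emph{Part (a).} Define
\[F^{(0)}(z)(X,Y,y)=J_-X+\Psi_0(z)Y+yD(z),\qquad \Delta_\alpha(z)(X,Y,y)=\Psi_\alpha(z)\bigl(Y-J(z)X\bigr),\]
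and put $F^{(\alpha)}=F^{(0)}+\Delta_\alpha/C_0$ for $\alpha\ge1$. These maps are unital by the previous paragraph, and CP by \eqref{eq:dom}. We have shown that $F_{pk}=F^{(0)}(\xi^k)+\sum_{\alpha\ge1}t_\alpha(N)\Delta_\alpha(\xi^k)+O(e^{-cN})$, which is (a).

\emph{Part (b).} Each $\Psi_\alpha$ is positive, and $\|Y-J(z)X\|\le2$ when $\|(X,Y,y)\|\le1$. So, up to $O(e^{-cN})$, the left side of (b) is at most
\[2\sum_{\alpha\ge1}t_\alpha(N)\Tr\bigl(\rho\,\Psi_\alpha(\xi^k)I\bigr)=2\Tr(\rho\,B_{N,1}P_d)+O(e^{-cN}).\]
Here we used \eqref{eq:B}, $\Psi_0(z)P_d=0$, and \eqref{eq:vanish} with $X=I-P_d$.

Let $h=\lfloor N/2\rfloor$. Let $V$ be the sum of $K_\gamma^*K_\gamma$ over the paths of length $\lceil\delta N^2\rceil$ from $h$ that avoid $\{0,N\}$. By Lemma~\ref{lem:mart}(iii), $P(B_{N,h}P_d)P\le P_d\le2PVP$. The paths that define $B_{h,1}$ have length at least $h-1$, so Lemma~\ref{lem:transient} gives
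\[B_{N,1}P_d=B_{h,1}B_{N,h}P_d\le2B_{h,1}V+O(e^{-cN})I.\]
Finally, $\Tr(\rho\,B_{h,1}V)$ is the probability that the visit reaches $h$ and then continues for $\lceil\delta N^2\rceil$ further steps. This proves (b).
\end{proof}

\section{Stability of Fixed Points}\label{sec:stable}

Theorem~\ref{thm:block} describes a block as a mixture of channels, with weights that change little when the block is slightly lengthened. A machine may visit the block exponentially many times, so we cannot simply add up the errors. We instead compare fixed points.

\begin{definition}
Two sequences of CP maps $(\Omega_m)$ and $(\Omega'_m)$ are \emph{matched} if there are finitely many CP maps $\Theta_i$, independent of $m$, such that for large $m$
\[\Omega_m=\sum_it_{i,m}\Theta_i,\qquad\Omega'_m=\sum_it'_{i,m}\Theta_i,\qquad t_{i,m}\ge0,\qquad t'_{i,m}=(1+o(1))\,t_{i,m}.\]
\end{definition}

Sums and compositions of matched pairs are matched. The weights may tend to zero at unrelated rates. The proof below removes one time scale at a time, in the spirit of \cite{FW}.

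\begin{theorem}\label{thm:stable}
Let $(\Omega_m)$ and $(\Omega'_m)$ be matched sequences of unital CP maps on an algebra $\fA$. If $h_m\in\Fix(\Omega_m)$ and $\|h_m\|\le1$, then $\dist(h_m,\Fix(\Omega'_m))\to0$.
\end{theorem}
\begin{proof}
We use induction on $d=\dim\fA$. Every subsequence satisfies the hypothesis, so it is enough to prove the conclusion along some subsequence. Steps 1 and 2 modify both sequences without changing their fixed points.

\emph{Step 1: making the limit nontrivial.} Let $e_j$ be the units of the simple summands of $\fA$. Split each $\Theta_i$ into the maps $e_j\Theta_i$ and discard those that are zero. Now each $\Theta_i$ takes values in one summand. Call it \emph{idle} if it is a multiple of the corresponding map $X\mapsto e_jX$. Write
\[e_j\Omega_m(X)=(1-s_{j,m})\,e_jX+\Xi_{j,m}(X),\]
where $\Xi_{j,m}$ collects the terms that are not idle. Unitality gives $\Xi_{j,m}(1)=s_{j,m}e_j$. Taking traces, $s_{j,m}$ is a fixed positive combination of the weights in $\Xi_{j,m}$. Therefore $s'_{j,m}=(1+o(1))s_{j,m}$.

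Pass to a subsequence on which each $s_{j,m}$ is always zero or always positive. If all are zero, both sequences are the identity and we are done; this covers $d=1$. Otherwise, for each $j$ with $s_{j,m}>0$, replace $e_j\Omega_m$ by $\Xi_{j,m}/s_{j,m}$, and do the same for $\Omega'_m$. The new sequences are matched and unital, and have the same fixed points as before.

Unitality bounds the weights, so we may assume that they converge. Then both sequences tend to one unital CP map $\Omega$. The map $X\mapsto e_jX$ has a single Kraus operator, so every CP map below it is a multiple of it. It is thus not a positive combination of maps that are not idle. Hence $\Omega\ne\id$.

\emph{Step 2: extracting an idempotent.} Let $E$ be the Ces\`aro limit of the powers of $\Omega$. It is a unital CP idempotent of rank less than $d$. It is also a spectral projection, and hence a real polynomial in $\Omega$ of degree less than $d$. So $\overline\Omega=\frac1{d+1}\sum_{j=0}^d\Omega^j$ satisfies $\overline\Omega\ge\beta E$ for some $\beta\in(0,1)$. Write $\overline\Omega=\beta E+(1-\beta)\Omega_*$. Then $\Omega_*$ is CP and $\Omega_*E=E\Omega_*=E$, so
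\[\overline\Omega^{\,n}=\bigl(1-(1-\beta)^n\bigr)E+(1-\beta)^n\Omega_*^n.\]
Fix $\eta>0$ with $(1+\eta)^d\le3/2$, and fix $n\ge1$ with $(1-\beta)^n\le\eta/2$. Let $\varphi(x)=\bigl(\frac1{d+1}\sum_{j=0}^dx^j\bigr)^n$, and replace $\Omega_m,\Omega'_m$ by $\varphi(\Omega_m),\varphi(\Omega'_m)$. The fixed points do not change, because the eigenvalue $1$ of a contraction is semisimple and $1$ is the only solution of $\varphi(x)=1$ in the closed unit disk.

The new sequences are matched, with convergent weights $t_{i,m}\to t_i$. Their common limit $\sum_it_i\Theta_i$ is at least $(1-\eta/2)E$. Put $\theta=(1-\eta)/(1-\eta/2)<1$. Then
\[\Omega_m-(1-\eta)E=\sum_i(t_{i,m}-\theta t_i)\Theta_i+\Bigl(\theta\sum_it_i\Theta_i-(1-\eta)E\Bigr),\]
and likewise for $\Omega'_m$. The last term is a fixed CP map. Each weight in the first sum is either unchanged or has the positive limit $(1-\theta)t_i$. Thus
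\[\Omega_m=(1-\eta)E+\eta\Gamma_m,\qquad\Omega'_m=(1-\eta)E+\eta\Gamma'_m,\]
where $\Gamma_m,\Gamma'_m$ are matched unital CP maps with a common limit.

\emph{Step 3: reducing the dimension.} Define the unital CP map $Q_m=(1-\eta)(\id-\eta\Gamma_m)^{-1}$, and define $Q'_m$ likewise. Let $x^d+a_1x^{d-1}+\dots+a_d$ be the characteristic polynomial of $\eta\Gamma_m$. Its coefficients are real, and $\sum_j|a_j|\le(1+\eta)^d-1\le1/2$. By the Cayley--Hamilton theorem,
\[Q_m=(1-\eta)\sum_{j=0}^{d-1}\frac{1+a_1+\dots+a_{d-1-j}}{1+a_1+\dots+a_d}\,(\eta\Gamma_m)^j.\]
The fractions lie in $[1/3,3]$ and have the same limits for both sequences. So $Q_m$ and $Q'_m$ are matched, and they have a common limit.

Write $E=\iota\pi$ as in (C3), with $\dim\fB<d$. An element $h$ is fixed by $\Omega_m$ exactly when $h=Q_m\iota\pi h$, and similarly for $\Omega'_m$. Thus $y_m=\pi h_m$ is fixed by $\pi Q_m\iota$. The unital CP maps $\pi Q_m\iota$ and $\pi Q'_m\iota$ on $\fB$ are matched. By induction there are $y'_m\in\Fix(\pi Q'_m\iota)$ with $y_m-y'_m\to0$. Put $h'_m=Q'_m\iota y'_m$. Then $\pi h'_m=y'_m$, so $h'_m\in\Fix(\Omega'_m)$. Finally, $h_m-h'_m=Q_m\iota y_m-Q'_m\iota y'_m\to0$.
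\end{proof}

\section{The Time Needed to Recognize a Word Problem}\label{sec:word}

\subsection{Diophantine Approximation}

The algorithm needs rational rotations whose powers cannot all be very close to $\pm I$. We obtain them from the classical Hermite--Pad\'e method. Estimates like the next one are known for general $G$-functions \cite{Gal,CC}; we give a direct proof of the case we need. Write $|a|=\max_j|a_j|$.

\begin{lemma}\label{lem:pade}
There are a positive integer $b$ and a constant $c>0$ such that the angles $\theta_j=2\arctan(j/b)$, for $1\le j\le7$, satisfy $|\sum_ja_j\theta_j|\ge c|a|^{-8}$ for all nonzero $a\in\Z^7$.
\end{lemma}
\begin{proof}
In this proof $C\ge2$ is independent of $b$ and $m$. For $m\ge1$ and $0\le e\le7$, put
\[f_e(s)=s^{m+e-1/2}\prod_{l=1}^7(s-l^2)^m,\qquad P_e(s)=\frac{4^m}{m!}\sqrt s\,f_e^{(m)}(s).\]
The numbers $4^m\binom{i-1/2}{m}$, for $i\in\N$, are integers. So $P_e$ is an integer polynomial of degree exactly $7m+e$, with coefficients at most $C^m$ in absolute value. Let $d\mu=ds/\sqrt s$. Integrating by parts $m$ times shows that $P_e$ is $\mu$-orthogonal on each $[0,j^2]$ to all polynomials of degree less than $m$. It also shows that
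\[I_{e,j}:=b\int_0^{j^2}\frac{P_e\,d\mu}{s+b^2}=4^mb\int_0^{j^2}\frac{f_e(s)\,ds}{(s+b^2)^{m+1}}.\]
Let $D=\operatorname{lcm}(1,\dots,14m+14)\le C^m$. Divide $P_e$ by $s+b^2$, and note that $b\int_0^{j^2}d\mu/(s+b^2)=\theta_j$. We get $DI_{e,j}=u_e\theta_j+v_{e,j}$ with integers $u_e=DP_e(-b^2)$ and $v_{e,j}$. After enlarging $C$,
\[|u_e\theta_j+v_{e,j}|\le(C/b^2)^m,\qquad|u_e|\le b^{14}(Cb^{14})^m.\]

The $8\times8$ matrix with rows $(u_e,v_{e,1},\dots,v_{e,7})$ is nonsingular. Otherwise some nonzero real combination $P_*$ of the $P_e$ vanishes at $-b^2$ and has $\int_0^{j^2}P_*\,d\mu/(s+b^2)=0$ for all $j$. Then $P_*/(s+b^2)$ is a polynomial of degree at most $7m+6$. On each interval $[(j-1)^2,j^2]$ it is orthogonal to all polynomials of degree at most $m$, so it changes sign at least $m+1$ times there. This gives $7m+7$ zeros, which is impossible.

Hence, given $a\ne0$, the integer $\sum_ja_jv_{e,j}$ is nonzero for some $e$. It follows that
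\[|u_e|\,\Bigl|\sum_ja_j\theta_j\Bigr|\ge1-7|a|(C/b^2)^m.\]
Fix $b$ with $b^2\ge C^9$, and take the least $m$ with $(b^2/C)^m\ge14|a|$. The right side is then at least $1/2$. As $Cb^{14}\le(b^2/C)^8$, we have $|u_e|=O(|a|^8)$.
\end{proof}

\begin{corollary}\label{cor:angles}
There is $c>0$ such that $\max_j\sin^2(q\theta_j)\ge c/|q|$ for every nonzero integer $q$.
\end{corollary}
\begin{proof}
Choose integers $n_j$ that minimize $|q\theta_j-\pi n_j|$, and let $\Delta$ be the largest of these seven distances. Since $n_j=O(|q|)$, the pigeonhole principle gives a nonzero $a\in\Z^7$ with $\sum_ja_jn_j=0$ and $|a|=O(|q|^{1/6})$. Then $c|q||a|^{-8}\le|q\sum_ja_j\theta_j|\le7|a|\Delta$. So $\Delta=\Omega(|q|^{-1/2})$.
\end{proof}

\subsection{The Quadratic-Time Algorithm}

We keep the design of \cite{AW,Rem20}, which alternates rotation tests with a random walk that occasionally accepts. There are two changes. We use the angles above. We also charge the walk its exact expected duration, which is $n$, where the earlier analyses use the bound $O(n^2)$.

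\begin{lemma}\label{lem:alg}
If $G$ has a subgroup $\Z^r$ of finite index, then $W_G\in\mathsf{coR2QCFA}(n^2,\epsilon,2,\Q)$ for all $\epsilon>0$.
\end{lemma}
\begin{proof}
Choose right coset representatives $g_1=1_G,g_2,\dots,g_l$. For each generator $\sigma$, write $g_i\sigma=\beta(i,\sigma)g_{i'}$ with $\beta(i,\sigma)\in\Z^r$. During a left-to-right sweep, the classical control tracks the index $i$. The input $w$ then represents $vg_i$, where $i$ is the final index and $v\in\Z^r$ is the sum of the vectors $\beta$ encountered. Note that $|v|=O(n)$.

Rotation by $\theta_j$ has a rational matrix, since $\tan(\theta_j/2)=j/b$. A biased coin is obtained by rotating $|0\rangle$ by $\theta_1$, measuring, and restoring $|0\rangle$. Von Neumann's trick turns it into a fair coin in $O(1)$ expected steps.

The machine first rejects if the final index is not $1$. It then repeats the following round, where $y$ is a constant.
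\begin{enumerate}[1.]
\item For each coordinate $h\le r$ and each $j\le7$, start from $|0\rangle$ and sweep the input, rotating by $\beta(i,\sigma)_h\theta_j$ at each symbol. Measure, and reject if the result is $1$.
\item Run a simple random walk from the first input cell until it meets an end-marker. If this is the right end-marker, toss $y$ fair coins, and accept if all are heads.
\end{enumerate}
If $v=0$, the machine never rejects. If $v\ne0$, Corollary~\ref{cor:angles} shows that step 1 rejects with probability at least $c/(n+1)$. By the gambler's ruin formulas, the walk reaches the right end-marker with probability $1/(n+1)$ and makes $n$ moves in expectation. So step 2 accepts with probability $2^{-y}/(n+1)$. The error is at most $2^{-y}/c$, which is at most $\epsilon$ for large $y$. The expected number of rounds is at most $2^y(n+1)$. Each round takes $O(n+1)$ expected steps, conditioned on the past.
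\end{proof}

\subsection{Lower Bounds}

Consider an input $w=\sigma_1^{n_1}\cdots\sigma_l^{n_l}$. In the style of the crossing-sequence arguments of \cite{DS,Rem21}, we observe the machine only when it begins a visit to a block or to an end-marker. Let
\[\fA=\Lin(H)^{\oplus(2l+2)}\oplus\C\oplus\C.\]
There is one matrix summand for each side of each block, and one for each end-marker. The two scalar summands stand for acceptance and rejection.

One visit defines a unital CP map $\Omega_w$ on $\fA$, which leaves the two scalar coordinates unchanged. A visit that never ends counts as rejection. This map is the sum of a fixed CP map and the $2l$ block channels, each composed with fixed coordinate maps. Let $\rho_0$ be the initial state, viewed as a functional on $\fA$, and let $e_{\acc}$ be the unit of the accepting summand. Then
\[\Pr[M\text{ accepts }w]=\lim_{t\to\infty}\rho_0(\Omega_w^te_{\acc}).\]
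The number of visits is at most the running time. Below, $p$, $\TT$ and $\xi$ are given by Theorem~\ref{thm:block} for $M$, and $\epsilon<1/2$ is the error bound of $M$.

\begin{proposition}\label{prop:quad}
Suppose $M$ recognizes with bounded error a language that contains $a^kb^k$ for all $k$, and contains no $a^kb^{k'}$ with $k'>k$. Then $T_M(n)=\Omega(n^2)$.
\end{proposition}
\begin{proof}
Fix a large $k$, and let $w=a^{pk}b^{pk}$. By Theorem~\ref{thm:block}(a) and the density of the powers of $\xi$, there is $k'>k$ such that, on both sides, the block channel of $b^{pk'}$ is within $e^{-ck}$ of $F^{(0)}(\xi^k)$. We need no bound on $k'$. Let $w'=a^{pk}b^{pk'}$. Then
\[\rho_0\bigl((\Omega_w^t-\Omega_{w'}^t)e_{\acc}\bigr)=\sum_{j<t}\rho_0\bigl(\Omega_w^j(\Omega_w-\Omega_{w'})Z_j\bigr),\qquad Z_j=\Omega_{w'}^{t-1-j}e_{\acc},\quad\|Z_j\|\le1.\]
The functional $\rho_0\Omega_w^j$ is the state of the run on $w$ after $j$ visits. The maps $\Omega_w$ and $\Omega_{w'}$ differ only in the second block. By Theorem~\ref{thm:block}(b), the sum is at most $4V_{\rm long}+O(e^{-ck})V_{\rm all}$ in absolute value. Here $V_{\rm all}$ is the expected number of visits in the run on $w$, and $V_{\rm long}$ is the expected number that last at least $\delta k^2$ steps. Letting $t\to\infty$,
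\[1-2\epsilon\le\Bigl(\frac4{\delta k^2}+O(e^{-ck})\Bigr)T_M(w).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:poly}
Fix symbols $\sigma_1,\dots,\sigma_l$ and indices $i_1,\dots,i_l\in\{1,\dots,r\}$. For $k\in\N^r$, put $w(k)=\sigma_1^{pk_{i_1}}\cdots\sigma_l^{pk_{i_l}}$. Let $\kappa_1,\dots,\kappa_r\in\Z[m]$ have positive leading coefficients, with $1,\kappa_1,\dots,\kappa_r$ linearly independent. Put $\kappa'=\kappa+(1,0,\dots,0)$ and $\mu(m)=\min_i\kappa_i(m)$.

Suppose $M$ recognizes with bounded error a language that contains $w(\kappa(m))$, but not $w(\kappa'(m))$, for all large $m$. Then there is $\gamma>0$ such that, for every large $L$, there are $m,m'\in[L,2L]$ with
\[T_M\bigl(w(\kappa(m))\bigr)+T_M\bigl(w(\kappa'(m'))\bigr)=\Omega(e^{\gamma\mu(L)}).\]
\end{proposition}
\begin{proof}
\emph{Damping.} Let $\Omega$ be a unital CP map on $\fA$ that leaves the two scalar coordinates unchanged. For $\lambda\in(0,1)$, put $\Omega^{[\lambda]}=(1-\lambda)\Omega+\lambda\Omega_{\rm rej}$, where $\Omega_{\rm rej}$ is the channel that makes every run which has not yet halted reject. A fixed point of $\Omega^{[\lambda]}$ is determined by its two scalar coordinates, since $\Omega^{[\lambda]}$ has norm at most $1-\lambda$ on the elements whose scalar coordinates vanish. Let $h$ be the fixed point with scalar coordinates $(1,0)$. Then $0\le h\le1$, and every fixed point is a linear combination of $h$ and $1-h$. The acceptance probability of the damped process is $\acc_\lambda(\Omega)=\rho_0(h)$. We have
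\begin{equation}\label{eq:damp}
\bigl|\acc_\lambda(\Omega_w)-\Pr[M\text{ accepts }w]\bigr|\le\lambda T_M(w),\qquad\bigl|\acc_\lambda(\Omega)-\acc_\lambda(\Omega')\bigr|\le\|\Omega-\Omega'\|/\lambda.
\end{equation}
The first inequality is a union bound over visits. The second follows from $h-h'=(1-\lambda)\bigl(\Omega(h-h')+(\Omega-\Omega')h'\bigr)$.

\emph{Freeing the phases.} For $z\in\TT^r$, define $\Omega(k,z)$ like $\Omega_{w(k)}$, but use the channels $\widetilde F(k_{i_j},z_{i_j})$ for the $j$th block. Let $\gamma=c/2$, with $c$ from Theorem~\ref{thm:block}, and let $\lambda_m=e^{-\gamma\mu(m)}$. Define
\[g_m(z)=\acc_{\lambda_m}\bigl(\Omega(\kappa(m),z)\bigr),\qquad g'_m(z)=\acc_{\lambda_m}\bigl(\Omega(\kappa'(m),z)\bigr).\]
Write $\xi^k=(\xi^{k_1},\dots,\xi^{k_r})$. By Theorem~\ref{thm:block}(a) and \eqref{eq:damp},
\begin{equation}\label{eq:approx}
\bigl|\Pr[M\text{ accepts }w(\kappa(m))]-g_m(\xi^{\kappa(m)})\bigr|\le\lambda_mT_M\bigl(w(\kappa(m))\bigr)+o(1),
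\end{equation}
and the same holds for $\kappa'$ and $g'_m$.

\emph{Fixed phases.} Fix $z$. The sequences $\Omega(\kappa(m),z)^{[\lambda_m]}$ and $\Omega(\kappa'(m),z)^{[\lambda_m]}$ are matched. Indeed, they are mixtures of the same fixed maps, and $\kappa'_i(m)/\kappa_i(m)\to1$. Let $h_m$ and $h'_m$ be their fixed points with scalar coordinates $(1,0)$. By Theorem~\ref{thm:stable}, $h_m$ is within $o(1)$ of a fixed point of the second map. That fixed point has scalar coordinates $(1+o(1),o(1))$, so it is within $o(1)$ of $h'_m$. Hence
\begin{equation}\label{eq:same}
g_m(z)-g'_m(z)\to0\qquad\text{for every }z\in\TT^r.
\end{equation}

\emph{Uniform convergence at generic phases.} By Cramer's rule, $\acc_\lambda(\Omega(\kappa(m),z))=U/V$, where $U$ and $V$ are polynomials in $\lambda$ and $m$ whose coefficients are polynomial functions on $\TT^r$. Here $V\ne0$ for $\lambda\in(0,1)$ and large $m$. Order the monomials $\lambda^im^j$ by their size at $\lambda=\lambda_m$ as $m\to\infty$. A smaller $i$ dominates, and for equal $i$ a larger $j$ dominates.

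Take the dominant monomial of $V$ whose coefficient $v(z)$ is not identically zero. Let $u(z)$ be the coefficient of the same monomial in $U$. No larger monomial occurs in $U$, because $|U/V|\le1$. Therefore $g_m\to u/v$ uniformly on compact subsets of $\{v\ne0\}$. This set is open and dense, since $\TT^r$ is connected and $v$ is real analytic.

The same argument applies to $g'_m$, and by \eqref{eq:same} the two limits agree on the intersection of the two dense open sets. So there is a nonempty open set $\mathcal O\subseteq\TT^r$ on which $g_m$ and $g'_m$ converge uniformly to a single function $g$. Shrink $\mathcal O$ so that $g$ varies on it by at most $(1-2\epsilon)/2$.

\emph{Equidistribution.} A character $\chi=(\chi_1,\dots,\chi_r)$ of $\TT^r$ takes the value $\exp(2\pi i\sum_j\beta_j\kappa_j(m))$ at $\xi^{\kappa(m)}$, where $\chi_j(\xi)=e^{2\pi i\beta_j}$. If $\chi_j$ is nontrivial, then $\beta_j$ is irrational, because $\TT$ is connected and the powers of $\xi$ are dense. The nonconstant parts of the $\kappa_j$ are linearly independent integer polynomials. So for nontrivial $\chi$, the polynomial $\sum_j\beta_j\kappa_j$ has an irrational coefficient in positive degree. By Weyl's theorem \cite{Weyl}, the averages of $\chi(\xi^{\kappa(m)})$ tend to zero. Thus $\xi^{\kappa(m)}$ is equidistributed in $\TT^r$, and so is its translate $\xi^{\kappa'(m)}$.

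For every large $L$ we can therefore choose $m,m'\in[L,2L]$ with $\xi^{\kappa(m)},\xi^{\kappa'(m')}\in\mathcal O$. As $\lambda_m,\lambda_{m'}\le\lambda_L$, \eqref{eq:approx} gives
\[1-2\epsilon\le\tfrac12(1-2\epsilon)+o(1)+\lambda_L\Bigl(T_M\bigl(w(\kappa(m))\bigr)+T_M\bigl(w(\kappa'(m'))\bigr)\Bigr).\qedhere\]
\end{proof}

For example, take $w(k)=a^{pk_2}b^{pk_1}$ and $\kappa=(pm^2,m)$. This gives the bound $2^{\Omega(\sqrt n)}$ for $\{a^mb^{m^2}:m\in\N\}$ stated in the introduction. We can now deduce the main results.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A virtually abelian group has a subgroup $\Z^r$ of finite index, so Lemma~\ref{lem:alg} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic} and Corollary~\ref{cor:eq}]
If $G$ has an element $a$ of infinite order, apply Proposition~\ref{prop:quad} with $b=a^{-1}$. Otherwise $G$ is an infinite torsion group. It is then not virtually nilpotent, and Proposition~\ref{prop:growth}(i) and (ii) give a superpolynomial bound.

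Proposition~\ref{prop:quad} also applies to $L_{eq}$. For the upper bound, check that the input lies in $a^*b^*$ and then run the machine for $W_\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heis}]
Choose $a,b\in G$ such that $g=aba^{-1}b^{-1}$ has infinite order and commutes with both; see Section~\ref{sec:groups}. Treat $a^{\pm1}$ and $b^{\pm1}$ as letters. The word
\[w(k_1,k_2,k_3)=a^{pk_1}b^{pk_2}a^{-pk_1}b^{-pk_2}\;b^{pk_3}a^{pk_3}b^{-pk_3}a^{-pk_3}\]
represents $g^{p^2(k_1k_2-k_3^2)}$. Take
\[\kappa_1=m^4,\qquad\kappa_2=m^4+2m^3+m^2,\qquad\kappa_3=m^4+m^3.\]
These polynomials and the constant $1$ are linearly independent, and $\kappa_1\kappa_2=\kappa_3^2$. So $w(\kappa(m))$ represents $1_G$, while $w(\kappa'(m))$ represents $g^{p^2\kappa_2(m)}\ne1_G$. Both words have length $O(m^4)$, and $\mu(m)=m^4$. Proposition~\ref{prop:poly} gives $T_M(CL^4)=\Omega(e^{\gamma L^4})$ for all large $L$. Since $T_M$ is nondecreasing, $T_M(n)=2^{\Omega(n)}$.
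\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:upper} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii). By Proposition~\ref{prop:growth}(i) and (ii), $G$ is virtually nilpotent. By Theorem~\ref{thm:heis}, it is virtually abelian.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
For virtually abelian $G$, use Theorems~\ref{thm:upper} and~\ref{thm:quadratic}. Otherwise the lower bound follows from Theorem~\ref{thm:heis} if $G$ is virtually nilpotent, and from Proposition~\ref{prop:growth}(i) and (iii) if it is not.

The upper bound is the construction of \cite{YS}, which we recall. Restriction of scalars gives a faithful representation $\varrho$ of $G$ by rational matrices. The pair $(\varrho(w),1)$ is updated linearly as $w$ is read. After scaling by a fixed constant, each update is one outcome of a quantum operation. So one sweep can reject with probability $C^{-n-1}\|\varrho(w)-I\|_2^2$. This is zero for $w\in W_G$, and otherwise at least $C_1^{-n-1}$ for a constant $C_1$, by clearing denominators. Alternate such sweeps with sweeps that accept with probability $\epsilon C_1^{-n-1}$. The resulting machine has bounded error and expected time $2^{O(n)}$.
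\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:class} is a characterization of the same kind as Anisimov's description of the regular word problems \cite{Anisimov} and the Muller--Schupp description of the context-free ones \cite{MS}. It also shows that, for word problems in polynomial time, nothing is gained from extra qubits, irrational amplitudes, two-sided error, or more than quadratic time.

The exponential bound of Theorem~\ref{thm:heis} does not come from a shortage of storage. A Heisenberg word of length $n$ represents one of only polynomially many elements, just as an abelian word does. The obstacle is that phases record the block lengths additively, while the coins record them only approximately. Neither can verify a product exactly.

For groups of intermediate growth we have only the superpolynomial bound of Proposition~\ref{prop:growth}, so our results do not classify the subexponential-time word problems.

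\begin{openProblem}
Does every group that is not virtually abelian require expected time $2^{\Omega(n)}$?
\end{openProblem}

Our quadratic bound uses inputs with a bounded number of blocks. It does not cover arbitrary nonregular languages.

\begin{openProblem}
Is every language that a 2QCFA recognizes with bounded error in expected time $o(n^2)$ regular?
\end{openProblem}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\small
\bibitem{AD} S. Aaronson and A. Drucker. Advice coins for classical and quantum computation. ICALP 2011. arXiv:1101.5355.
\bibitem{AW} A. Ambainis and J. Watrous. Two-way finite automata with quantum and classical states. \emph{Theoret. Comput. Sci.} 287, 2002.
\bibitem{Anisimov} A. V. Anisimov. Group languages. \emph{Kibernetika} 4, 1971.
\bibitem{AGS} S. Attal, N. Guillotin-Plantard, and C. Sabot. Central limit theorems for open quantum random walks and quantum measurement records. \emph{Ann. Henri Poincar\'e} 16, 2015.
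\bibitem{BBP} I. Bardet, D. Bernard, and Y. Pautrat. Passage times, exit times and Dirichlet problems for open quantum walks. arXiv:1610.06772.
\bibitem{BN} B. Baumgartner and H. Narnhofer. The structures of state space concerning quantum dynamical semigroups. \emph{Rev. Math. Phys.} 24, 2012.
\bibitem{CP} R. Carbone and Y. Pautrat. Homogeneous open quantum random walks on a lattice. \emph{J. Stat. Phys.} 160, 2015.
\bibitem{CE} M.-D. Choi and E. G. Effros. Injectivity and operator spaces. \emph{J. Funct. Anal.} 24, 1977.
\bibitem{CC} D. V. Chudnovsky and G. V. Chudnovsky. Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions. Lecture Notes in Math. 1135, Springer, 1985.
\bibitem{DW} L. van den Dries and A. J. Wilkie. Gromov's theorem on groups of polynomial growth and elementary logic. \emph{J. Algebra} 89, 1984.
\bibitem{DS} C. Dwork and L. Stockmeyer. A time complexity gap for two-way probabilistic finite-state automata. \emph{SIAM J. Comput.} 19, 1990.
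\bibitem{FW} M. I. Freidlin and A. D. Wentzell. \emph{Random Perturbations of Dynamical Systems}. Springer, 1984.
\bibitem{Gal} A. I. Galochkin. Estimates from below of polynomials in the values of analytic functions of a certain class. \emph{Math. USSR Sbornik} 24, 1974.
\bibitem{GW} A. G. Greenberg and A. Weiss. A lower bound for probabilistic algorithms for finite state machines. \emph{J. Comput. System Sci.} 33, 1986.
\bibitem{Gromov} M. Gromov. Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53, 1981.
\bibitem{JL} T. S. Jacq and C. F. Lardizabal. Open quantum random walks on the half-line: the Karlin--McGregor formula, path counting and Foster's theorem. arXiv:1701.08400.
\bibitem{Milnor} J. Milnor. Growth of finitely generated solvable groups. \emph{J. Differential Geom.} 2, 1968.
\bibitem{MS} D. E. Muller and P. E. Schupp. Groups, the theory of ends, and context-free languages. \emph{J. Comput. System Sci.} 26, 1983.
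\bibitem{Neuts} M. F. Neuts. \emph{Matrix-Geometric Solutions in Stochastic Models}. Johns Hopkins University Press, 1981.
\bibitem{Rem20} Z. Remscrim. The power of a single qubit: two-way quantum finite automata and the word problem. ICALP 2020. arXiv:2003.09879.
\bibitem{Rem21} Z. Remscrim. Lower bounds on the running time of two-way quantum finite automata and sublogarithmic-space quantum Turing machines. ITCS 2021. arXiv:2003.09877.
\bibitem{Say25} A. C. C. Say. Time hierarchies for sublogarithmic-space quantum computation. arXiv:2503.21582.
\bibitem{Say26} A. C. C. Say. Lower space bounds for polynomial-time quantum computation. arXiv:2611.32633.
\bibitem{Segal} D. Segal. \emph{Polycyclic Groups}. Cambridge University Press, 1983.
\bibitem{Tits} J. Tits. Free subgroups in linear groups. \emph{J. Algebra} 20, 1972.
\bibitem{Weyl} H. Weyl. \"Uber die Gleichverteilung von Zahlen mod.\ Eins. \emph{Math. Ann.} 77, 1916.
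\bibitem{Wolf} J. A. Wolf. Growth of finitely generated solvable groups and curvature of Riemannian manifolds. \emph{J. Differential Geom.} 2, 1968.
\bibitem{YS} A. Yakary{\i}lmaz and A. C. C. Say. Succinctness of two-way probabilistic and quantum finite automata. \emph{Discrete Math. Theor. Comput. Sci.} 12, 2010. arXiv:0903.0050.
\end{thebibliography}

\end{document}
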